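\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathscr M}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}

\title{A short proof of the div-curl result\\ of Briane and Casado-D\'iaz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briane and Casado-D\'iaz extended the div-curl lemma to sequences bounded in $L^p$ and $L^q$, with $1/p+1/q<1+1/(N-1)$, whose product converges weakly in $W^{-1,1}$. We give a short proof of their theorem, including the cases $p=1$ and $q=1$ and the formula for the limit when the product of the weak limits is not integrable. By Egorov's theorem, a bounded sequence in $W^{1,q}$ of a ball has a subsequence which converges strongly in $L^{p'}$ outside a small family of spheres independent of the index. The classical integration by parts then applies with a fixed test function. Their two results for the limit exponent follow from the same proof and a truncation.
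\end{abstract}

\tableofcontents

\section{Introduction}

The div-curl lemma of Murat and Tartar \cite{Mur,Tar} rests on an integration by parts. If $\sigma_n$ is divergence free in an open set $\Om$ of $\RR^N$, then for any test function $\psi$,
\begin{equation}\label{ipp0}
\int_\Om\psi\,\sigma_n\cdot\nabla u_n\,dx=-\int_\Om(\sigma_n\cdot\nabla\psi)\,u_n\,dx.
\end{equation}
When $\sigma_n$ converges weakly in $L^p$, the right-hand side passes to the limit provided $u_n$ converges strongly in $L^{p'}$ on the set where $\nabla\psi\neq0$. For $u_n$ weakly convergent in $W^{1,q}$, Rellich's theorem ensures this if $1/p+1/q<1+1/N$. Briane, Casado-D\'iaz and Murat \cite{BCM} treated this range together with its endpoint, where concentrations may occur. Briane and Casado-D\'iaz \cite{BC} then found that $N$ can be replaced by $N-1$ under a mild assumption on the product, and applied this to homogenization and to Jacobians. Here is a model case of their result, whose full statement is Theorem~\ref{main}.

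\begin{Thm}[\cite{BC}]\label{model}
Let $\Om\subset\RR^N$, $N\ge2$, be bounded and open, and let $p,q>1$ satisfy
\[
1\le\frac1p+\frac1q<1+\frac1{N-1}.
\]
Let $\sigma_n\wto\sigma$ in $L^p(\Om)^N$ and $\eta_n\wto\eta$ in $L^q(\Om)^N$, with $\eta_n,\eta\in L^{p'}(\Om)^N$. If $\dv\sigma_n$ and $\curl\eta_n$ converge strongly in $W^{-1,q'}(\Om)$ and $W^{-1,p'}(\Om)^{N\times N}$ respectively, and if $\sigma_n\cdot\eta_n\wto\mu$ in $W^{-1,1}(\Om)$, then $\mu=\sigma\cdot\eta$.
\end{Thm}

The proof in \cite{BC} selects, for each $n$, the spheres on which the energy of $u_n$ stays below a level $\lambda$. Convergence on these spheres is derived from a compactness theorem of Simon. As the spheres move with $n$, so does the test function. The resulting errors are controlled by an equi-integrability lemma in $W^{-1,1}$ and removed by letting $\lambda\to\infty$. The limit case $1/p+1/q=1+1/(N-1)$ requires in addition a measurable selection and a covering argument. Later uses of the method \cite{BCLP,BeSc,RuSc,KRS} also adapt the cut-off to the functions being estimated. We know of no other proof of the theorem.

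Our observation is that, along a subsequence, one family of spheres serves for all $n$. The following statement is made more precise in Lemma~\ref{key}.

\begin{Lem}\label{keyi}
Let $p,q$ be as above, and let $u_n\wto u$ in $W^{1,q}(B(0,R))$. There is a subsequence such that, for any $\ep>0$, one can find a compact set $U\subset(0,R)$ with $|U|>R-\ep$ and
\[
u_n\to u\quad\text{strongly in }L^{p'}(\{|x|\in U\}).
\]
\end{Lem}

One can then pass to the limit in \eqref{ipp0} for any fixed radial $\psi$ whose gradient vanishes outside $\{|x|\in U\}$, and these functions determine $\mu$. There is no error term to estimate, and none of the tools listed above is needed. In the limit case a truncation gives the same lemma.

The use of Sobolev's imbedding on spheres with radial test functions is the idea of \cite{BC}, where it is traced to De Giorgi and to Manfredi \cite{Man}. Ehrling's inequality on the sphere and Lusin's theorem are also used in \cite{BC}. Integrating Ehrling's inequality is the classical Aubin--Lions argument \cite{Lio}, and subsequences converging on almost every sphere are familiar in nonlinear elasticity, see {\em e.g.}~\cite{MuSp}. The auxiliary Lemmas~\ref{hodge} and~\ref{meas} are variants of known facts, which we prove for completeness. What we add is the fixed set of radii and the shorter argument it allows.

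\subsubsection*{Notations}
\begin{itemize}
\item $\Om$ is a bounded open subset of $\RR^N$, $N\ge2$. The exponents $p,q$ lie in $[1,\infty)$, and a prime marks the conjugate exponent.
\item The fields $\sigma,\eta,z$ take values in $\RR^{M\times N}$, whose scalar product is written $\sigma:\eta$, and $u$ takes values in $\RR^M$. The operators $\Div$ and $\Curl$ act row by row. From now on target spaces are omitted.
\item $\M$ stands for finite Radon measures. An element of $W^{-1,1}(\Om)$ is a distribution $\mu=\dv f$ with $f\in L^1(\Om)$. It acts on $\psi\in W^{1,\infty}_0(\Om)$ by $\langle\mu,\psi\rangle=-\int_\Om f\cdot\nabla\psi\,dx$, and weak convergence refers to this duality.
\item $S$ is the unit sphere of $\RR^N$ and $D_\tau$ is the tangential gradient on $S$. In a ball $B$ of center $x_0$, we set $\nu(x):=(x-x_0)/|x-x_0|$ and $\nu(x_0):=0$.
\item $X:=L^{p'}(S)$ and $Z(B):=L^{p'}(B)$ if $p>1$, while $X:=C^0(S)$ and $Z(B):=W^{1,N}(B)$ if $p=1$.
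\item A {\em potential} of $\eta$ in $B$ is a function $u\in W^{1,q}(B)$, or $u\in BV(B)$ if $q=1$, such that $\eta-Du\in Z(B)$.
\end{itemize}

\section{The div-curl result}

\subsection{The case $\frac1p+\frac1q<1+\frac1{N-1}$}

We consider sequences $\sigma_n$, $\eta_n$ such that
\begin{gather}
\sigma_n\in L^{s_n}(\Om),\quad\eta_n\in L^{s_n'}(\Om)\quad\text{for some }s_n\in[p,q'],\label{H1}\\
\sigma_n:\eta_n\wto\mu\quad\text{in }W^{-1,1}(\Om),\label{H2}\\
\left\{\begin{array}{ll}
\sigma_n\wto\sigma\ \text{ in }L^p(\Om)&(\text{weakly-$*$ in }\M(\Om)\text{ if }p=1),\\
\eta_n\wto\eta\ \text{ in }L^q(\Om)&(\text{weakly-$*$ in }\M(\Om)\text{ if }q=1),
\end{array}\right.\label{H3}\\
\left\{\begin{array}{ll}
\Div\sigma_n\to\Div\sigma\ \text{ in }W^{-1,q'}(\Om)&(\text{in }L^N(\Om)\text{ if }q=1),\\
\Curl\eta_n\to\Curl\eta\ \text{ in }W^{-1,p'}(\Om)&(\text{in }L^N(\Om)\text{ if }p=1).
\end{array}\right.\label{H4}
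\end{gather}
Condition \eqref{H1} forces $q\le p'$, so that $Z(B)\subset L^q(B)$. The next statement contains the three cases of \cite[Theorem~2.1]{BC}. (Results of \cite{BC} are numbered as in the arXiv version.)

\begin{Thm}\label{main}
Assume \eqref{H1}--\eqref{H4} and
\begin{equation}\label{sub}
\frac1p+\frac1q<1+\frac1{N-1}.
\end{equation}
Let $B=B(x_0,R)\Subset\Om$. Then $\eta$ has a potential in $B$. For any such potential $u$, the flux
\begin{equation}\label{flux}
g(r):=\int_{\partial B(x_0,r)}(\sigma\nu)\cdot u\,ds
\end{equation}
belongs to $L^1(0,R)$, and
\begin{equation}\label{weak}
\langle\mu,\psi\rangle=-\langle\Div\sigma,\psi u\rangle+\big\langle\sigma,\psi\,(\eta-Du)\big\rangle-\int_0^R\varphi'\,g\,dr
\end{equation}
whenever $\psi(x)=\varphi(|x-x_0|)$ with $\varphi\in W^{1,\infty}(0,\infty)$ supported in $[0,R]$.

If moreover $\sigma\in L^s(\Om)$ and $\eta\in L^{s'}(\Om)$ for some $s\in[p,q']$, then $\mu=\sigma:\eta$.
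\end{Thm}

\begin{Rem}\label{sense}
Let us explain the terms of \eqref{weak}, taking $x_0=0$. Lemma~\ref{key} will show that $r\mapsto u(r\,\cdot)$ is a measurable map into $X$; we fix a Borel representative.

If $p>1$, then $\langle\sigma,\cdot\rangle$ is an integral, and \eqref{flux} converges for a.e.\ $r$ by H\"older's inequality. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^R\theta\,g\,dr=\int_B\theta(|x|)\,u\cdot\sigma\nu
\end{equation}
for any bounded Borel function $\theta$ vanishing outside a set on which $\|u(r\,\cdot)\|_X$ is bounded.

If $p=1$, then $\sigma$ is a measure. By Lemma~\ref{meas} it belongs to $W^{-1,N'}(B)$, and $\langle\sigma,\cdot\rangle$ is the duality with $W^{1,N}_0(B)$. By the same lemma, $\sigma\nu$ vanishes on $\{|x|\in E\}$ when $|E|=0$. The Radon--Nikodym theorem, applied on each set $\{r:\|u(r\,\cdot)\|_X\le k\}$, thus gives a unique function $g$ satisfying \eqref{fub}. This is the meaning of \eqref{flux}.
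\end{Rem}

\begin{Rem}
In \cite{BC} the last integral of \eqref{weak} is written $\int_B(\sigma\nabla\psi)\cdot u$. For $p>1$ it is understood there as the same iterated integral \cite[Remark~2.4]{BC}. For $p=1$ the formula is stated there only when $\varphi'$ vanishes outside a closed set on which $r\mapsto u(r\,\cdot)$ is continuous into $W^{1,q}(S)\subset X$. The two expressions then agree by \eqref{fub}.
\end{Rem}

\subsection{Proof of Theorem~\ref{main}}

We take $B=B(0,R)$. Inequality \eqref{sub} is used only in the following lemma.

\begin{Lem}\label{key}
Assume \eqref{sub}. Let $u_n$ be bounded in $W^{1,q}(B)$ and converge to $u$ in $L^1(B)$. Set $v_n(r):=u_n(r\,\cdot)$ and $v(r):=u(r\,\cdot)$. Then $v\in L^1((0,R),r^{N-1}dr;X)$, and there is a subsequence with the following property: for any $\ep>0$, there is a compact set $U\subset(0,R)$ such that
\begin{equation}\label{good}
|U|>R-\ep,\qquad v\in C^0(U;X),\qquad\sup_{r\in U}\|v_n(r)-v(r)\|_X\to0.
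\end{equation}
\end{Lem}

\begin{proof}
By \eqref{sub} the imbedding $W^{1,q}(S)\subset X$ is compact. Hence we have Ehrling's inequality: for any $\delta>0$,
\[
\|f\|_X\le\delta\,\|D_\tau f\|_{L^q(S)}+C_\delta\,\|f\|_{L^1(S)},\qquad f\in W^{1,q}(S).
\]
Given $w\in W^{1,q}(B)$, apply it for a.e.\ $r$ to $f=w(r\,\cdot)$, which satisfies $|D_\tau f|\le R\,|Dw(r\,\cdot)|$. Integration in $r$ and H\"older's inequality give
\begin{equation}\label{ehr}
[w]:=\int_0^R\|w(r\,\cdot)\|_X\,r^{N-1}dr\le C\delta\,\|Dw\|_{L^q(B)}+C_\delta\,\|w\|_{L^1(B)},
\end{equation}
with $C$ independent of $\delta$. Taking $w=u_n-u_m$, we see that $v_n$ is a Cauchy sequence in $L^1((0,R),r^{N-1}dr;X)$. Its limit is $v$, since $u_n\to u$ in $L^1(B)$. So, along a subsequence, $v_n(r)\to v(r)$ in $X$ for a.e.\ $r$. The theorems of Egorov and Lusin yield \eqref{good}.
\end{proof}

Next comes the usual reduction of $\eta_n$ to a gradient (compare \cite[Proposition~2.5]{BCM} and \cite{BaBu}).

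\begin{Lem}\label{hodge}
Assume \eqref{H1}, \eqref{H3}, \eqref{H4}. Then $\eta$ has a potential in $B$. For any potential $u$, we can write $\eta_n=Du_n+z_n$ in $B$, where
\[
u_n\text{ is bounded in }W^{1,q}(B),\qquad u_n\to u\text{ in }L^1(B),\qquad z_n\to z:=\eta-Du\text{ in }Z(B).
\]
\end{Lem}

\begin{proof}
Arguing row by row, we may take $M=1$. Let $\Gamma$ be the fundamental solution of $\Delta$, and let $\chi\in C_c^\infty(\Om)$ equal $1$ near $\bar B$. Set $u_n:=\sum_k\partial_k\Gamma*(\chi\eta_{n,k})$ and $z_n:=\eta_n-Du_n$, and define $u,z$ from $\eta$ in the same way. Since $\chi\eta_n=\sum_k\partial_k\Gamma*\partial_k(\chi\eta_n)$, we have in $B$
\[
z_{n,j}=\sum_k\partial_k\Gamma*\big(\chi\,(\partial_k\eta_{n,j}-\partial_j\eta_{n,k})\big)
+\sum_k\partial_k\Gamma*\big(\eta_{n,j}\,\partial_k\chi-\eta_{n,k}\,\partial_j\chi\big).
\]
The first sum converges in $Z(B)$ by \eqref{H4} and the Calder\'on--Zygmund inequality. The second converges in $C^1(\bar B)$ by \eqref{H3}, because $\nabla\chi$ vanishes near $\bar B$. So $z_n\to z$ in $Z(B)$, and $Du_n$ is bounded in $L^q(B)$. As $\nabla\Gamma$ is locally integrable, $u_n$ is bounded in $L^1(B)$ and converges to $u$ as a distribution, hence in $L^1(B)$ by Rellich's theorem.

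For another potential $\tilde u$ we have $D(\tilde u-u)\in Z(B)$, and we replace $u_n$ by $u_n+\tilde u-u$.
\end{proof}

The test functions of Theorem~\ref{main} are the functions
\[
\psi_\theta(x):=-\int_{|x|}^R\theta(r)\,dr\ \text{ in }B,\qquad\psi_\theta:=0\ \text{ outside }B,
\]
where $\theta=\varphi'$ is a bounded Borel function on $(0,R)$. Since $\nabla\psi_\theta=\theta(|x|)\,\nu$,
\begin{equation}\label{dom}
\theta_k\to\theta\text{ boundedly a.e.}\ \Longrightarrow\
\psi_{\theta_k}\to\psi_\theta\text{ uniformly, }\ \nabla\psi_{\theta_k}\to\nabla\psi_\theta\text{ boundedly a.e.}
\end{equation}
The last lemma is needed only when $\sigma$ is a measure. Its part $(i)$ is the Leibniz rule for divergence-measure fields (compare \cite{ChFr}). Its part $(ii)$, which gives a meaning to \eqref{weak}, relies as in \cite{BC} on the inequality of Bourgain and Brezis \cite{BoBr} (see \cite{VS} for an elementary proof): for any divergence free vector field $f\in L^1(\RR^N)$,
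\begin{equation}\label{BB}
\Big|\int_{\RR^N}f\cdot\Phi\,dx\Big|\le C\,\|f\|_{L^1}\|D\Phi\|_{L^N},\qquad\Phi\in C_c^\infty(\RR^N).
\end{equation}

\begin{Lem}\label{meas}
Let $\sigma_n\in L^1(\Om)$ converge weakly-$*$ to $\sigma$ in $\M(\Om)$, with $\Div\sigma_n\to\Div\sigma$ in $W^{-1,q'}(\Om)$. Then:
\begin{itemize}
\item[$(i)$] for any bounded Borel $\theta$, we have $\theta(|x|)\,\sigma_n\nu\wto\theta(|x|)\,\sigma\nu$ weakly-$*$ in $\M(B)$; in particular $\theta(|x|)\,\sigma\nu=0$ if $\theta=0$ a.e.;
\item[$(ii)$] $\sigma_n\wto\sigma$ in $W^{-1,N'}(B)$.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ For $w\in C_c^\infty(B)$, the identity
\[
\int_B\theta(|x|)\,w\cdot\sigma\nu=-\langle\Div\sigma,\psi_\theta w\rangle-\int_B\psi_\theta\,Dw:\sigma
\]
holds if $\theta\in C_c^\infty(0,R)$. By \eqref{dom} it is preserved under bounded pointwise limits, so it holds for any bounded Borel $\theta$. The same identity holds for $\sigma_n$, and its right-hand side converges. Since $\sigma_n$ is bounded in $L^1(B)$, this proves $(i)$.

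$(ii)$ It suffices to bound each row $\tau_n$ of $\sigma_n$ in $W^{-1,N'}(B)$. Take a ball $B'$ with $B\Subset B'\subset\Om$, a function $\chi\in C_c^\infty(B')$ equal to $1$ in $B$, and a finite $t>\max(N,q)$. If $w\in C^\infty(\RR^N)$ has mean value $\bar w$ in $B'$, Morrey's inequality gives
\[
\Big|\int\chi\tau_n\cdot\nabla w\,dx\Big|
=\Big|\big\langle\dv\tau_n,\chi\,(w-\bar w)\big\rangle+\int(w-\bar w)\,\tau_n\cdot\nabla\chi\,dx\Big|
\le C\,\|\nabla w\|_{L^t(B')}.
\]
By the Hahn--Banach theorem there is a bounded sequence $b_n$ in $L^{t'}(B')$, extended by zero, such that $\chi\tau_n-b_n$ is divergence free in $\RR^N$. Then $\chi\tau_n-b_n$ is bounded in $W^{-1,N'}(B)$ by \eqref{BB}, and so is $b_n$ because $W^{1,N}_0(B)\subset L^t(B)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $u$ be a potential, take $u_n,z_n,z$ from Lemma~\ref{hodge}, and pass to the subsequence of Lemma~\ref{key}.

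\medskip\noindent
{\it First step: Integration by parts.}
For any Lipschitz function $\psi$ with compact support in $B$,
\begin{equation}\label{ipp}
\int_B(\sigma_n\nabla\psi)\cdot u_n\,dx
=-\int_B\psi\,\sigma_n:\eta_n\,dx-\langle\Div\sigma_n,\psi u_n\rangle+\langle\sigma_n,\psi z_n\rangle.
\end{equation}
Indeed, $Du_n=\eta_n-z_n$ lies in $L^t(B)$ for every finite $t\le s_n'$, so $u_n\in L^{s_n'}(B)$. Mollify the identity
\[
D(\psi u_n)=(\psi\eta_n+u_n\otimes\nabla\psi)-\psi z_n
\]
and pair it with $\sigma_n$. The mollifications of $\psi u_n$ converge in $W^{1,q}_0(B)\subset L^{N'}(B)$, those of the term in parentheses converge in $L^{s_n'}(B)$ (weakly-$*$ if $s_n=1$), and those of $\psi z_n$ converge in $Z(B)$. This gives \eqref{ipp}.

\medskip\noindent
{\it Second step: Passage to the limit.}
Fix a set $U$ as in \eqref{good} and a bounded Borel function $\theta$ vanishing outside $U$. Take $\psi=\psi_\theta$ in \eqref{ipp}.

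We have $\psi z_n\to\psi z$ in $Z(B)$, and $\psi u_n\wto\psi u$ in $W^{1,q}_0(B)$, or in $L^{N'}(B)$ if $q=1$. So by \eqref{H2}--\eqref{H4}, and Lemma~\ref{meas}\,$(ii)$ if $p=1$, the right-hand side of \eqref{ipp} tends to
\[
L(\theta):=-\langle\mu,\psi_\theta\rangle-\langle\Div\sigma,\psi_\theta u\rangle+\langle\sigma,\psi_\theta z\rangle.
\]
The left-hand side is an integral over the compact set $K:=\{|x|\in U\}$. By \eqref{good}, $u_n\to u$ strongly in $L^{p'}(K)$, and $u$ is continuous on $K$ if $p=1$. The other factor $\theta(|x|)\,\sigma_n\nu$ tends to $\theta(|x|)\,\sigma\nu$ weakly in $L^p(K)$ if $p>1$. If $p=1$ it does so weakly-$*$ in $\M(K)$, by Lemma~\ref{meas}\,$(i)$ and Tietze's extension theorem. In view of \eqref{fub} we obtain
\begin{equation}\label{onU}
\int_0^R\theta\,g\,dr=L(\theta)\qquad\text{if }\theta=0\text{ outside }U.
\end{equation}

\medskip\noindent
{\it Third step: Conclusion.}
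The linear form $L$ is defined for all bounded Borel $\theta$. By \eqref{dom}, and since $\mu$ is the divergence of an $L^1$ field, it is continuous under bounded a.e.\ convergence. The Radon--Nikodym theorem provides $h\in L^1(0,R)$ such that $L(\theta)=\int_0^R\theta\,h\,dr$ for all $\theta$. By \eqref{onU}, $g=h$ a.e.\ in $U$. Since $\ep$ is arbitrary in \eqref{good}, $g=h$ a.e.\ in $(0,R)$. Thus $g\in L^1(0,R)$ and \eqref{weak} holds.

Finally, let $\sigma\in L^s(\Om)$ and $\eta\in L^{s'}(\Om)$ with $s\in[p,q']$. The first step applies to $\sigma,\eta,u$, and $|\sigma||u|\in L^1(B)$. Comparing the resulting identity with \eqref{weak} by Fubini's theorem, we get $\langle\mu-\sigma:\eta,\psi\rangle=0$ for every radial $\psi\in C_c^\infty(B)$. As the ball $B\Subset\Om$ is arbitrary, the convolutions of $\mu-\sigma:\eta$ with radial mollifiers vanish. Hence $\mu=\sigma:\eta$.
\qed

\subsection{The limit case $\frac1p+\frac1q=1+\frac1{N-1}$}

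For these exponents the result fails without a further assumption \cite[Proposition~2.15]{BC}. Set $\Lambda:=L^q$ if $p>1$. If $p=1$, so that $q=N-1$, let $\Lambda$ be the Lorentz space $L^{N-1,1}$, with the norm
\[
\|F\|_{L^{N-1,1}}:=\int_0^\infty\big|\{|F|>t\}\big|^{\frac1{N-1}}\,dt.
\]
In both cases $Z(B)\subset\Lambda(B)$, and any $f\in W^{1,1}(S)$ with $D_\tau f\in\Lambda(S)$ belongs to $X$ and satisfies
\begin{equation}\label{sob}
\|f\|_X\le C\,\big(\|D_\tau f\|_{\Lambda(S)}+\|f\|_{L^1(S)}\big).
\end{equation}
This is Sobolev's inequality if $p>1$, and its Lorentz endpoint if $p=1$ (see \cite{Ste} and \cite[Chap.~31]{Tar2}).

\begin{Thm}\label{limit}
Let $1/p+1/q=1+1/(N-1)$. Assume \eqref{H1}--\eqref{H4}, where for $q=1$ the convergences of $\eta_n$ and $\Div\sigma_n$ are now taken weakly in $L^1(\Om)$ and strongly in $W^{-1,\infty}(\Om)$ respectively. Assume also that
\begin{equation}\label{equi}
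\sup_n\|1_E\,\eta_n\|_{\Lambda(\Om)}\to0\quad\text{as }|E|\to0.
\end{equation}
Then all the conclusions of Theorem~\ref{main} hold.
\end{Thm}

\begin{Rem}
This contains Theorems~2.9 and~2.11 of \cite{BC}. For $p>1$, condition \eqref{equi} is the equi-integrability of $|\eta_n|^q$. The exponent is printed as $p$ in \cite[Theorem~2.9]{BC}, but its proof \cite[Lemma~2.13]{BC} uses $q$. Recovering compactness in a critical imbedding from equi-integrability, as we do below, is a standard device; see {\em e.g.}~\cite{RuRu} for $W^{1,1}\subset L^{N'}$.
\end{Rem}

\noindent{\bf Proof of Theorem~\ref{limit}.}
H\"older's inequality in $r$ gives
\[
\int_0^R\|F(r\,\cdot)\|_{\Lambda(S)}\,r^{N-1}dr\le C\,\|F\|_{\Lambda(B)}.
\]
(If $p=1$, apply it to $r\mapsto|\{y\in S:|F(ry)|>t\}|^{1/(N-1)}$ and integrate in $t$, as in \cite[Remark~2.12]{BC}.) So \eqref{sob} yields, in place of \eqref{ehr},
\begin{equation}\label{crit}
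[w]\le C\,\big(\|Dw\|_{\Lambda(B)}+\|w\|_{L^1(B)}\big).
\end{equation}
Take $u_n,z_n$ from Lemma~\ref{hodge}. Since \eqref{equi} implies $\eta_n\in\Lambda(B)$, we have $[u_n]<\infty$. Fix $\delta>0$, and set $w:=(|u_n-u_m|-\delta)^+$ and $E:=\{w>0\}$. Then
\[
|\nabla w|\le1_E\,\big(|\eta_n|+|\eta_m|\big)+|z_n-z_m|.
\]
As $n,m\to\infty$, both $|E|$ and $\|w\|_{L^1(B)}$ tend to $0$, so $[w]\to0$ by \eqref{equi} and \eqref{crit}. Since $|u_n-u_m|\le\delta+w$, it follows that $\limsup_{n,m}\,[u_n-u_m]\le C\delta$. Thus $v_n$ is again a Cauchy sequence in $L^1((0,R),r^{N-1}dr;X)$, and the conclusion of Lemma~\ref{key} follows as before.

The three steps of the proof of Theorem~\ref{main} now apply. The only change occurs for $q=1$. There $Du_n=\eta_n-z_n$ converges weakly in $L^1(B)$, so $u\in W^{1,1}(B)$ and $\psi u_n\wto\psi u$ in $W^{1,1}_0(B)$, and this space replaces $L^{N'}(B)$ in the duality with the divergences.
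\qed

\begin{thebibliography}{99}

\bibitem{BaBu} V.~Banica, N.~Burq, A measure-$L^\infty$ div-curl lemma, arXiv:2512.17798.

\bibitem{BeSc} P.~Bella, M.~Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, {\em Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{BoBr} J.~Bourgain, H.~Brezis, New estimates for the Laplacian, the div-curl, and related Hodge systems, {\em C. R. Math. Acad. Sci. Paris} 338 (2004), 539--543.

\bibitem{BC} M.~Briane, J.~Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, {\em J. Differential Equations} 260 (2016), 5678--5725; arXiv:1501.02152.

\bibitem{BCLP} M.~Briane, J.~Casado-D\'iaz, M.~Luna-Laynez, A.~Pallares-Mart\'in, Homogenization of equi-coercive nonlinear energies defined on vector-valued functions, with non-uniformly bounded coefficients, arXiv:1609.05671.

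\bibitem{BCM} M.~Briane, J.~Casado-D\'iaz, F.~Murat, The div-curl lemma ``trente ans apr\`es'': an extension and an application to the $G$-convergence of unbounded monotone operators, {\em J. Math. Pures Appl.} 91 (2009), 476--494.

\bibitem{ChFr} G.-Q.~Chen, H.~Frid, Extended divergence-measure fields and the Euler equations for gas dynamics, {\em Comm. Math. Phys.} 236 (2003), 251--280.

\bibitem{KRS} L.~Koch, M.~Ruf, M.~Sch\"affner, On the Lavrentiev gap for convex, vectorial integral functionals, arXiv:2305.19934.

\bibitem{Lio} J.-L.~Lions, {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Man} J.~J.~Manfredi, Weakly monotone functions, {\em J. Geom. Anal.} 4 (1994), 393--402.

\bibitem{MuSp} S.~M\"uller, S.~J.~Spector, An existence theory for nonlinear elasticity that allows for cavitation, {\em Arch. Rational Mech. Anal.} 131 (1995), 1--66.

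\bibitem{Mur} F.~Murat, Compacit\'e par compensation, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 489--507.

\bibitem{RuRu} M.~Ruf, T.~Ruf, Stochastic homogenization of degenerate integral functionals and their Euler-Lagrange equations, arXiv:2109.13013.

\bibitem{RuSc} M.~Ruf, M.~Sch\"affner, New homogenization results for convex integral functionals and their Euler-Lagrange equations, arXiv:2303.15337.

\bibitem{Ste} E.~M.~Stein, Editor's note: the differentiability of functions in $\RR^n$, {\em Ann. of Math.} 113 (1981), 383--385.

\bibitem{Tar} L.~Tartar, Compensated compactness and applications to partial differential equations, in {\em Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.

\bibitem{Tar2} L.~Tartar, {\em An Introduction to Sobolev Spaces and Interpolation Spaces}, Springer, 2007.

\bibitem{VS} J.~Van Schaftingen, Estimates for $L^1$-vector fields, {\em C. R. Math. Acad. Sci. Paris} 339 (2004), 181--186.

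\end{thebibliography}
\end{document}
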